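# Eternal isentropic flows of finite mass exist in every odd dimension d ≥ 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serre raised the question of whether an isentropic gas of finite mass in odd space dimension can remain smooth, up to the vacuum, for all $t\in\mathbb R$. He ruled this out for compactly supported density in a range of adiabatic exponents. We construct such flows in every odd dimension $d\ge3$ and for every $\gamma>1$, with bounded velocity and exponentially decaying density. They are classical for all $\gamma>1$ and $C^\infty$ for $\gamma>1+1/(d-1)$, which includes the monatomic gas in three dimensions.

## 1. Introduction

Consider the Euler equations in $\mathbb R^d$ with pressure $p=\rho^\gamma$. Put
$$\mu=\gamma-1>0,\qquad \beta=(d-1)\mu .$$
In terms of the sound speed $c=\sqrt{\gamma\rho^\mu}$ they read
$$c_t+u\cdot\nabla c+\tfrac\mu2\,c\operatorname{div}u=0,\qquad u_t+u\cdot\nabla u+\tfrac2\mu\,c\nabla c=0. \tag{1}$$
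Following Serre [5], an *eternal flow* is a solution $(c,u)\in C^1(\mathbb R\times\mathbb R^d)$ of (1) with $c\ge0$.

### Known results

- In even dimension, nontrivial eternal flows of finite mass exist, by work of Serre [2] and Grassin [3]; see [5, Corollary 2.1]. The construction needs $\nabla u_0$ to have no real eigenvalue, which is impossible in odd dimension.
- Serre raised the odd-dimensional question in his list of open problems [4]. In [5, Theorem 2.5] he proved nonexistence when $d$ is odd, the gas occupies a bounded smooth domain, and $\gamma\le1+1/(d-1)$. His proof covers $\gamma\le1+2/(d-1)$.
- Other solutions that are global in both time directions are of a different kind. Sideris's isentropic affine flows [6] have an accelerated vacuum front, across which $c$ is only $C^{1/2}$. The smooth three-dimensional solutions of Abbrescia, Speck and Yu [7] perturb a positive constant density, so they have infinite mass.

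To my knowledge, no nontrivial eternal flow of finite mass was known in any odd dimension, for any $\gamma$.

### The new result

A *strip* is a set $\{|t|\le t_1\}$.

**Theorem 1.** *Let $d\ge3$ be odd and $\gamma>1$. If $\beta>1$, let $m=\infty$. If $\beta\le1$, let $m\ge1$ be any integer with $(2m-1)(1-\beta)<1$; the value $m=1$ is always allowed. Then (1) has a solution $(c,u)\in C^m(\mathbb R\times\mathbb R^d)$, with $c\ge0$, $c\not\equiv0$ and $\rho\in C^m$, such that:*

1. *$c$ and $u$ are bounded on $\mathbb R\times\mathbb R^d$, and each of their derivatives of order at most $m$ is bounded on every strip;*
2. *$c$ and each of its derivatives of order at most $m$ decay exponentially in $|x|$, uniformly on every strip.*

*In particular, the mass and energy are finite, positive and conserved.*

For $d=3$ the flow is $C^\infty$ when $\gamma>3/2$, and $C^2$ when $\gamma=7/5$. Thus parity does not obstruct eternal flows of finite mass and energy, and compact support in Serre's theorem cannot be weakened to exponential decay.

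Two refinements are not decided here: $C^\infty$ regularity when $\beta\le1$, and compact support when $\beta>2$.

### Method

Zilburg and Rosenau [1] prove loss of regularity for the $K(m,n)$ equations by opposing two facts. Regularity pins the front of the solution, while a moment identity forces the bulk to move. For gases the same conflict underlies [8] and [5]. We record it in Section 2 and then use it to design a solution, guided by the following heuristic.

A regular front moves ballistically, so we can prescribe it, and the whole vacuum flow, in advance. In odd dimension the ballistic velocities fill at most a hypersurface, and each velocity is shared by a curve of particles, which we call a fibre. The moment identity asks the pressure to spread the gas in the missing direction, both as $t\to+\infty$ and as $t\to-\infty$. So the net deflection normal to the hypersurface should increase along each fibre.

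This cannot happen on a fibre that begins and ends in vacuum. It can happen on a fibre that never leaves the gas. The scaling $(t,x)\mapsto\delta(t,x)$, with $\delta\to0$ along the fibre, keeps the deflection of fixed size while making the mass finite.

## 2. The obstruction

The following extension of Serre's argument shows that, for $\beta\le2$, the gas in Theorem 1 must occupy infinite volume.

**Proposition 2.** *Let $d$ be odd and $\beta\le2$. Let $(c,u)$ be an eternal flow with $c,u,\nabla c,\nabla u$ bounded on strips and $\int(1+|x|^2)\rho(0,x)\,dx<\infty$. If $\Omega_0=\{c(0,\cdot)>0\}$ has finite measure, then $c\equiv0$.*

*Proof.* Suppose $\Omega_0\neq\emptyset$, and let $\phi_t$ be the flow of $u$. By (1), the gas occupies $\Omega_t=\phi_t(\Omega_0)$, and $\phi_t(x)=x+tu_0(x)$ outside $\Omega_0$. The difference of these two maps therefore lies in $W^{1,1}\cap W^{1,\infty}$. Since the determinant is a null Lagrangian,
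$$|\Omega_t|=\int_{\Omega_0}\det(I+t\nabla u_0)\,dx .$$
This polynomial is positive on $\mathbb R$, so its degree is at most $d-1$. Hölder's inequality and conservation of mass give $\int p\,dx\gtrsim t^{-\beta}$ for $t\ge1$.

On the other hand, the classical moment identity is
$$\frac d{dt}\int\Big(\frac\rho2|x-tu|^2+\frac{t^2p}\mu\Big)dx=\frac{2-d\mu}\mu\,t\int p\,dx .$$
If $d\mu\le2$, Gronwall's lemma gives $\int p\,dx\lesssim t^{-d\mu}$, which contradicts $d\mu>\beta$. If $d\mu>2$, the identity gives $\int_1^\infty t\int p\,dx\,dt<\infty$, which contradicts $\beta\le2$. ∎

## 3. A global Cauchy–Kovalevskaya lemma

Write $T=1+|\tau|$ and $D=T\partial_\tau$. The half-lines $\tau\ge0$ and $\tau\le0$ are treated separately. We use the maximum norm on complex vectors.

Let $g$ be smooth in $\tau$ and holomorphic in its other variables on a polydisc. For a positive weight $M(\tau)$, write
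$$g=\mathcal O(M)\quad\text{if}\quad |D^kg|\le C_kM\ \text{ for all }k\ge0 .$$
Such bounds can be multiplied, and Cauchy's estimates apply to them. The ordinary symbol $O$ refers to $k=0$ only.

For an unknown $R(\tau,a)\in\mathbb C^d$, with $a\in\mathbb C^d$, put
$$q=(q_1,q_2,q_3)=(R/T,\ \nabla_aR/T,\ R_\tau).$$
An *expression of size $M$* is
$$\mathcal A=A_0+\sum_{j=1}^dA_j\,\partial_{a_j}q+A_*\,Dq,$$
where the coefficients are functions of $(\tau,a,q)$ that are $\mathcal O(M)$ on $|a|,|q|<1$. The chain rule and Cauchy's estimates give the following rule.

**(R)** If $g(\tau,a,q)=\mathcal O(M)$ on $|a|,|q|<2$, then the total derivatives $\partial_{a_j}g$ and $Dg$ are expressions of size $M$.

**Lemma 3.** *There are $\eta_*,\theta_0\in(0,1)$, depending only on $d$, with the following property. Let $\omega\in C^1([0,\infty))$ be positive, with*
$$|D\omega|\le\omega,\qquad\int_0^\infty\omega\,\frac{d\tau}T\le\theta_0 .$$
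*Let $\mathcal A$ have size $\omega^2$, with $C_0=1$. Then*
$$TR_{\tau\tau}=\mathcal A,\qquad R=R_\tau=0\ \text{ at }\tau=0,$$
*has a solution for $\tau\ge0$, $|a|<\eta_*$, smooth in $\tau$ and holomorphic in $a$. It satisfies*
$$|q|\le\tfrac12,\qquad q=\mathcal O(1),\qquad TR_{\tau\tau}=\mathcal O(\omega^2),$$
*with constants depending only on $d$ and the $C_k$. On any subpolydisc it is the only solution that is smooth in $\tau$ and holomorphic in $a$. The same holds for $\tau\le0$.*

*Proof.* **Reduction.** We have $\liminf_{\tau\to\infty}\omega=0$, so $\sup\omega\le\int|D\omega|\,d\tau/T\le\theta_0$. Also
$$Dq=(q_3-q_1,\ \nabla_aq_3-q_2,\ TR_{\tau\tau}). \tag{2}$$
For small $\theta_0$ we can therefore solve the equation for $TR_{\tau\tau}$:
$$TR_{\tau\tau}=\tilde A_0+\sum\tilde A_j\partial_{a_j}q,\qquad\tilde A_j=\mathcal O(\omega^2). \tag{3}$$
Put $v=(q_3-q_1)/\omega$. Then
$$Dq_1=\omega v,\qquad Dq_2=\omega\nabla_av,\qquad TR_{\tau\tau}=\omega\big(Dv+(1+D\omega/\omega)v\big).$$
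In the time variable $\theta=\int_0^\tau\omega\,d\tau/T\le\theta_0$, the vector $U=(q_1,q_2,v)$ must solve
$$U_\theta+\Gamma(\theta)U=\mathcal F_0(\theta,a,U)+\sum\mathcal F_j(\theta,a,U)\,\partial_{a_j}U,\qquad U|_{\theta=0}=0. \tag{4}$$
Here $\Gamma=\operatorname{diag}\big(0,0,(1+D\omega/\omega)/\omega\big)\ge0$. The $\mathcal F_j$ are continuous in $\theta$, holomorphic on $|a|<1$, $|U|<1/2$, and bounded in terms of $d$. Conversely, a solution of (4) gives a solution $R=Tq_1$.

**Existence.** As power series in $(a,U)$, all entries of the $\mathcal F_j$ are majorized by
$$C\Big(1-4\sum a_i-4\sum U_k\Big)^{-1}.$$
Replace every entry by this function and delete $\Gamma$. By the classical Cauchy–Kovalevskaya theorem, the resulting system has a holomorphic solution $\Phi$, with zero data, on a neighbourhood of $|\theta|,|a|\le2\eta_*$ for some $\eta_*(d)$. Its Picard iterates $\Phi^k$, starting from $0$, increase coefficientwise to $\Phi$.

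Define the Picard iterates $U^k$ of (4) using the Duhamel factor $\exp(-\int_{\theta'}^\theta\Gamma)$. This factor is diagonal, has diagonal entries in $(0,1]$, and does not depend on $a$. By induction, as power series in $a$ for each $\theta$, $U^k$ is majorized by $\Phi^k$, and $U^{k+1}-U^k$ by $\Phi^{k+1}-\Phi^k$. For small $\theta_0$ the iterates therefore converge uniformly on $|a|<2\eta_*$ to a solution with $|U|\le1/4$. Hence $|q|\le1/2$.

Apply $D$ repeatedly to (2) and (3), using Cauchy's estimates on polydiscs of radii $(1+2^{-k})\eta_*$. This gives smoothness and the $\mathcal O$ bounds.

**Uniqueness.** Suppose two solutions agree up to time $\tau_1$. Near $\tau_1$, on a slightly smaller polydisc, their difference solves a homogeneous linear first-order system with bounded holomorphic coefficients. Iterating its integral form $k$ times with Cauchy's estimates bounds the difference, on a still smaller polydisc, by $C(Ck|\tau-\tau_1|)^k/k!$. So the difference vanishes for $\tau$ near $\tau_1$. The identity theorem and continuation in $\tau$ finish the proof. For $\tau\le0$, reflect $\tau$. ∎

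## 4. The ansatz

Let $d=2n+1$. Particles carry labels $(b,z)\in\mathbb R^{2n}\times\mathbb R$. Let $e_d$ be the last basis vector of $\mathbb R^d$, and let $e$ be the first basis vector of $\mathbb R^{2n}$.

### Geometry

Let $B,W,G$ be block diagonal, with $n$ copies of
$$\begin{pmatrix}-1&-2\\1&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\0&3\end{pmatrix},\qquad\begin{pmatrix}1&2\\2&5\end{pmatrix}$$
respectively. Then $G$ is positive definite and $B^2=-I$, so
$$\det(\tau+B)=(1+\tau^2)^n,\qquad(\tau+B)^{-1}=\frac{\tau-B}{1+\tau^2}.$$
On each block,
$$Gb\cdot BWb=b_1^2+3b_1b_2+3b_2^2, \tag{5}$$
which is positive definite. Define
$$w=\tfrac12\,b\cdot Wb,\qquad V(b)=(b+e,\ w(b)),\qquad N(b)=(-Wb,\ 1),$$
$$\psi=1-b\cdot Gb,\qquad\Sigma=\{\psi>0\},\qquad Y^0=(Bb,0)+\tau V(b).$$
The vector $N$ is normal to the velocity hypersurface parametrized by $V$. The gas will have labels in $\Sigma\times\mathbb R$.

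### The density profile

Choose a function $\varphi$ and a number $\nu>0$, with $4\nu\le\min(1,\beta)$, as follows.

- **Case I ($\beta>1$).** Take $\varphi(\psi)=\exp(-1/\psi)$ and $2\nu\le\beta-1$.
- **Case II ($\beta\le1$).** Choose $\alpha>0$ with $1-\beta\le\alpha<1/(2m-1)$. Take $\varphi(\psi)=\psi^{1+1/\alpha}$ and $2\nu\le1-\alpha$.

For $b\in\Sigma$ and a small $\varepsilon>0$, put
$$\ell=\frac{\varphi(\psi)}{\varphi'(\psi)},\qquad\kappa=\varepsilon\varphi'(\psi),\qquad H(b,s)=\varepsilon\varphi(\psi)\big(\exp(Be\cdot b)+Ls\big).$$
The constant $L$ is fixed in Lemma 4. In both cases $\ell\le\psi\le1$ and $\kappa/\ell\lesssim\varepsilon$. In Case II we also have $\ell\lesssim(\kappa/\varepsilon)^\alpha$. For every integer $0\le j\le m$,
$$\kappa\ell^{-j}\to0\quad\text{and}\quad(\kappa\ell)^{1/2}\ell^{-j}\to0\qquad\text{as }b\to\partial\Sigma. \tag{6}$$

### The equation

For a small $s_0>0$, set
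$$t_0(z)=s_0\log\cosh z,\qquad s(z)=t_0'(z)=s_0\tanh z,\qquad\delta(z)=\big(\varepsilon s'(z)\big)^{1/\nu}.$$
We seek particle positions of the form
$$X(t,b,z)=ze_d+\delta(z)\,Y(\tau,b,z),\qquad\tau=\frac{t-t_0(z)}{\delta(z)} .$$
Then $X_t=Y_\tau$. The $z$-derivative at fixed $t$ is $\partial_z-\delta^{-1}(s+\delta'\tau)\partial_\tau$. Hence the label gradient at fixed $t$ is $\nabla X=P\operatorname{diag}(\delta(\tau+B),1)$, where
$$P=\big(Y_b(\tau+B)^{-1}\ \big|\ E\big),\qquad E=e_d-sY_\tau+\delta'(Y-\tau Y_\tau)+\delta Y_z. \tag{7}$$

Let $h=c^2/\mu$. In the gas, (1) says that $h(\det\nabla X)^\mu$ is independent of $t$ and that $X_{tt}=-(\nabla X)^{-\top}\nabla h$. We satisfy the first condition by defining
$$h=H(b,s)\,(1+\tau^2)^{-\beta/2}(\det P)^{-\mu}. \tag{8}$$
The second becomes
$$Y_{\tau\tau}=f_1+f_2, \tag{9}$$
where
$$f_1=-P^{-\top}\big((\tau+B)^{-\top}\nabla_bh,\ -s\,\partial_\tau h\big),\qquad f_2=-(\delta\,\partial_zh-\delta'\tau\,\partial_\tau h)\,P^{-\top}e_d .$$

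Complex powers are principal branches. In Sections 5 and 6, all constants are independent of $\varepsilon$ and of the base points $b_*,z_*$. The parameter $\varepsilon$ is chosen last.

## 5. The frozen problem

The *frozen problem* is (7)–(9) with all terms containing $\delta$ or $\delta'$ deleted, and with $s$ an independent parameter.

Let $P^0,h^0,f^0$ be the frozen $P,h,f_1$ evaluated at $Y=Y^0$. Thus
$$P^0=\left(\begin{matrix}I\\ \tau(Wb)^\top(\tau+B)^{-1}\end{matrix}\ \middle|\ e_d-sV\right),\qquad\det P^0=1+O(|s|).$$
For small $|s|$, $f^0$ is a linear combination of $H$ and $\nabla_bH$. Its coefficients are holomorphic in $(b,s)$ and are $\mathcal O(T^{-1-\beta})$. Define the *deflection*
$$F(b,s)=N(b)\cdot\int_{\mathbb R}f^0\,d\tau .$$

**Lemma 4.** *For large $L$ there is $k_0>0$ such that $\partial_sF(b,0)\ge k_0\,\kappa(b)$ on $\Sigma$.*

*Proof.* Write $H=H_0+LsH_1$, where $H_1=\varepsilon\varphi(\psi)$ and $H_0=H_1\exp(Be\cdot b)$. By linearity, $F=F_0+LsF_1$, where $F_i$ is the deflection computed from $H_i$.

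At $s=0$, the last component of $f^0$ vanishes. The other components are $-(\tau-B^\top)(1+\tau^2)^{-1-\beta/2}\nabla_bH$. Hence
$$\int_{\mathbb R} f^0\,d\tau\,\Big|_{s=0}=I_\beta\,(B^\top\nabla_bH,\ 0),\qquad I_\beta=\int_{\mathbb R}(1+\tau^2)^{-1-\beta/2}d\tau. \tag{10}$$
Since $\nabla H_1=-2\kappa Gb$, we obtain
$$F_1(b,0)=2I_\beta\,\kappa\ Gb\cdot BWb .$$

The function $\partial_sF_0(b,0)/\kappa(b)$ is bounded and continuous on $\Sigma$, and independent of $\varepsilon$ and $L$. We claim that it is positive at $b=0$.

The definition of $f^0$ gives $(e_d-sV)\cdot f^0=s\,\partial_\tau h^0$, and the right side has integral zero. Since $N(0)=e_d$, it follows that $F(0,s)=sV(0)\cdot\int f^0\,d\tau$. Applying this and (10) to $H_0$ gives
$$\partial_sF_0(0,0)=I_\beta\,Be\cdot\nabla H_0(0)=I_\beta\,\varepsilon\varphi(1)\,Be\cdot Be>0 .$$

So $\partial_sF_0(b,0)/\kappa$ has a positive lower bound near $b=0$. By (5), $F_1(b,0)/\kappa$ is nonnegative, and it has a positive lower bound outside any neighbourhood of $0$. Take $L$ large. ∎

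Fix such an $L$. To divide the deflection equally between past and future, we use the data
$$Y=(Bb,0),\qquad Y_\tau=V+g\,e_d\quad\text{at }\tau=0,\qquad g(b,s)=-\tfrac12\,N\cdot\int_{\mathbb R}\operatorname{sgn}(\tau)f^0\,d\tau. \tag{11}$$

From now on fix $b_*\in\Sigma$, and let $\ell,\kappa$ denote their values at $b_*$.

**Lemma 5.** *There are $\eta_1,s_1,k_1>0$ such that, for small $\varepsilon$, the frozen problem with data (11) has a solution $\bar Y=Y^0+Z$ for all $\tau\in\mathbb R$. It is holomorphic on $|b-b_*|<\eta_1\ell$, $|s|<\eta_1$, and real for real arguments. Its matrix satisfies $\bar P=P^0+\mathcal O(\varepsilon)$ and $\operatorname{Re}\det\bar P\ge1/2$. Moreover,*
$$Z/T,\ Z_\tau=\mathcal O(\kappa),\qquad Z-\tau Z_\tau=\mathcal O(\kappa T^{1-2\nu}). \tag{12}$$
*The limits $K_\pm=\lim_{\tau\to\pm\infty}Z_\tau$ exist, and $Z=\tau K_\pm+O(\kappa T^{1-2\nu})$ for $\pm\tau\ge0$. At $b=b_*$,*
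$$\pm N\cdot\partial_sK_\pm\ge k_1\kappa\qquad\text{for real }|s|\le s_1. \tag{13}$$

*Proof.* On $|b-b_*|<4\eta_0\ell$, the function $\psi$ varies by $O(\eta_0\ell)$, and $\log\varphi(\psi)$ by $O(\eta_0)$. Choose $\eta_0$ so small that there, for $|s|<4\eta_0$, the function $H$ is holomorphic and
$$|H|\lesssim\kappa\ell\lesssim\operatorname{Re}H,\qquad|\det P^0-1|\le\tfrac14 .$$
Then $f^0=\mathcal O(\kappa T^{-1-\beta})$ on the polydisc with $3\eta_0$ in place of $4\eta_0$. The function
$$Y^1=\tau g\,e_d+\int_0^\tau(\tau-\tau')f^0(\tau')\,d\tau'$$
therefore satisfies $Y^1/T,\ Y^1_\tau=\mathcal O(\kappa)$.

Put $Z=Y^1+\kappa R$ and $a=\big((b-b_*)/(\eta_0\ell),\ s/\eta_0\big)$. Regard the frozen $P$ and $h$ as functions of $(\tau,a,q)$ on $|a|,|q|<2$. Since $\kappa/\ell\lesssim\varepsilon$,
$$P-P^0=\mathcal O(\varepsilon),\qquad h=\mathcal O(\kappa\ell T^{-\beta}),\qquad h-h^0=\mathcal O(\varepsilon\kappa\ell T^{-\beta}).$$
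The equation is $TR_{\tau\tau}=T(f_1-f^0)/\kappa$. By (R), its right side has size $\varepsilon T^{-\beta}$. For small $\varepsilon$, Lemma 3 applies with $\omega=C\sqrt\varepsilon\,T^{-\nu}$. It gives a solution, with $\eta_1=\eta_*\eta_0$, such that
$$q=\mathcal O(1),\qquad R_{\tau\tau}=\mathcal O(\varepsilon T^{-1-2\nu}).$$
Uniqueness and complex conjugation show that it is real for real arguments.

Thus $Z(0)=0$ and $Z_{\tau\tau}=\mathcal O(\kappa T^{-1-2\nu})$. Integration gives (12) and the asymptotics of $Z$. By the choice of $g$,
$$N\cdot K_\pm=\pm\tfrac12F+O(\varepsilon\kappa)$$
on the complex polydisc, where also $F=O(\kappa)$. Cauchy's estimates in $s$ and Lemma 4 give
$$\pm N\cdot\partial_sK_\pm\ge(k_0/2-C|s|-C\varepsilon)\kappa$$
at $b_*$ for small real $s$. This proves (13). ∎

## 6. The full problem

Fix also $z_*\in\mathbb R$, and put
$$\sigma=s'(z_*),\qquad\delta_*=\delta(z_*),\qquad\lambda=\delta_*\sigma\kappa,\qquad\Lambda=1+\lambda T .$$
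Note that $\delta_*^\nu=\varepsilon\sigma$. We may assume $\sigma,\kappa\le1$ and $s_0\le\min(s_1,\eta_1/4)$. On the complex disc $|z-z_*|<1/2$,
$$|s|\le s_0,\qquad|s'|\lesssim\sigma,\qquad|\delta|+|\delta'|\lesssim\delta_* .$$

For a small constant $\chi>0$, we seek a solution of (9) in the form
$$Y=\bar Y(\tau,b,s(z))+\chi^2\sigma\kappa R,\qquad a=\Big(\frac{b-b_*}{\chi\ell},\ \frac{z-z_*}\chi\Big).$$
Again regard $P$ and $h$ as functions of $(\tau,a,q)$ on $|a|,|q|<2$. In Steps 1 and 2 the constants are also independent of $s_0$ and $\chi$.

### Step 1. Bounds on P

The first $2n$ columns of $P-\bar P$ are $\mathcal O(\sigma\kappa/\ell)$, hence $\mathcal O(\varepsilon\sigma)$. The last column of $P$ is
$$E=(e_d-s\bar Y_\tau)+\delta s'Z_s+E_1+E_2,$$
where
$$E_1=\delta'(Bb,0)+\delta'(Z-\tau Z_\tau)-\chi^2s\sigma\kappa R_\tau,$$
$$E_2=\chi^2\sigma\kappa\,\delta'(R-\tau R_\tau)+\chi\sigma\kappa\,\delta\,\partial_{a_d}R .$$
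By (12) and Cauchy's estimates,
$$\delta s'Z_s=\mathcal O(\lambda T),\qquad E_1=\mathcal O(\varepsilon\sigma+\delta_*\kappa T^{1-2\nu}),\qquad E_2=\mathcal O(\chi\lambda T).$$
In particular,
$$P-\bar P=\mathcal O(\varepsilon\sigma+\delta_*T). \tag{14}$$
Since $(\lambda T)^{1-2\nu}\le\Lambda$ and $\lambda\le\delta_*$,
$$\lambda T^{1-2\nu}\le\delta_*\kappa T^{1-2\nu}\le\sigma^{-1}\lambda^{2\nu}\Lambda\le\varepsilon\Lambda. \tag{15}$$
So $E_1=\mathcal O(\varepsilon\Lambda)$, and
$$\hat P:=P\operatorname{diag}(I,\Lambda^{-1})=\mathcal O(1).$$

### Step 2. The Jacobian is positive for both signs of τ

First take $a=0$ and $q=0$. Write $\det P=\mathbf n\cdot E$, where $\mathbf n$ is the cofactor vector of the last column. By Lemma 5,
$$\mathbf n=\big(-\tau(\tau+B)^{-\top}Wb_*,\ 1\big)+O(\varepsilon)=N+O(T^{-1}+\varepsilon).$$
The first formula gives $\mathbf n\cdot(e_d-s\bar Y_\tau)=1+O(s_0+\varepsilon)$, which is at least $1/2$ for small $s_0$ and $\varepsilon$.

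Cauchy's estimates give $Z_s=\tau\,\partial_sK_\pm+O(\kappa T^{1-2\nu})$. By (13) and (15),
$$\mathbf n\cdot\delta_*\sigma Z_s=\delta_*\sigma\,\tau\,N\cdot\partial_sK_\pm+O(\varepsilon\Lambda)\ \ge\ k_1\lambda|\tau|-C\varepsilon\Lambda .$$
Hence, for a constant $k_2>0$ and small $\varepsilon$,
$$\det P\ge\tfrac12+k_1\lambda|\tau|-C\varepsilon\Lambda\ge2k_2\Lambda .$$

At $q=0$, the matrix $\hat P$ is bounded and holomorphic on $|b-b_*|<\eta_1\ell/2$, $|z-z_*|<1/2$, a set independent of $\chi$. Its $q$-dependent part is $O(\chi+\varepsilon)$ by Step 1. Therefore
$$\hat P(\tau,a,q)-\hat P(\tau,0,0)=O(\chi+\varepsilon)\qquad(|a|,|q|<2).$$
Fix $\chi$ small. Then, for small $\varepsilon$, we have $\operatorname{Re}\det\hat P\ge k_2$ throughout. Consequently
$$P^{-1}=\mathcal O(1),\qquad P^{-\top}e_d=\mathcal O(\Lambda^{-1}),\qquad h=\mathcal O(\kappa\ell T^{-\beta}). \tag{16}$$

### Step 3. The forces

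Let $\bar h$ and $\bar f=\bar Y_{\tau\tau}$ be the values of $h$ and $f_1$ for the frozen solution. Equation (9) is
$$\chi^2\sigma\kappa\,TR_{\tau\tau}=T(f_1-\bar f)+Tf_2. \tag{17}$$

*The first term has size $\varepsilon\sigma\kappa T^{-2\nu}$.* Where $T\le\delta_*^{-1/2}$, (14) gives $P-\bar P=\mathcal O(\varepsilon\sigma)$. Hence
$$P^{-1}-\bar P^{-1}=\mathcal O(\varepsilon\sigma),\qquad h-\bar h=\mathcal O(\varepsilon\sigma\kappa\ell T^{-\beta}),$$
and (R) gives the claim. Where $T\ge\delta_*^{-1/2}$, the terms $Tf_1$ and $T\bar f$ separately have size $\kappa T^{-\beta}$, by (16), Lemma 5 and (R). In this range,
$$T^{-\beta}\le T^{-4\nu}\le\delta_*^\nu T^{-2\nu}=\varepsilon\sigma T^{-2\nu}.$$

*The second term.* By (16) and (R), $Tf_2$ has size $\kappa\ell\delta_*T^{1-\beta}/\Lambda$. In Case I this is at most $\varepsilon\sigma\kappa T^{-2\nu}$. In Case II, using $\ell\lesssim(\kappa/\varepsilon)^\alpha$ and $\delta_*^{1-\alpha}\le(\varepsilon\sigma)^2$, we get
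$$\ell\delta_*T^{1-\beta}\le\ell\delta_*\lambda^{-\alpha}(\lambda T)^\alpha\lesssim\delta_*^{1-\alpha}(\varepsilon\sigma)^{-\alpha}(\lambda T)^\alpha\le\varepsilon\sigma(\lambda T)^\alpha .$$

So (17), divided by $\chi^2\sigma\kappa$, has the form required in Lemma 3, with
$$\omega=C\sqrt\varepsilon\,\Big(T^{-\nu}+\frac{(\lambda T)^{\alpha/2}}{(1+\lambda T)^{1/2}}\Big).$$
The second summand is omitted in Case I. We have $|D\omega|\le\omega$. Since $0<\alpha<1$, we also have $\int\omega\,d\tau/T\lesssim\sqrt\varepsilon$, uniformly in $\lambda$.

Thus one small $\varepsilon$ works for all $(b_*,z_*)$. Lemma 3 solves (17) for all $\tau\in\mathbb R$ and $|a|<\eta_*$, with $|q|\le1/2$ and $q=\mathcal O(1)$.

### Step 4. Gluing

All these local solutions satisfy the same equation (9) and the same data (11), with $s=s(z)$. By the uniqueness argument in Lemma 3, they agree on overlaps and are real for real labels. Equation (9) is analytic and solvable for $Y_{\tau\tau}$. It therefore determines all $\tau$-derivatives at $\tau=0$ from the data, so the two half-line solutions join smoothly.

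We obtain a smooth solution $Y=Y^0+Q$ on $\mathbb R\times\Sigma\times\mathbb R$, with $\det P\ge k_2$. Put $c=\sqrt{\mu h}$, and let $P^\flat$ be the matrix (7) for $Y=Y^0$. On the polydisc about each $(b_*,z_*)$, (8), (12) and the formulas of Step 1 give
$$\begin{gathered}Q/T,\ Q_\tau=\mathcal O(\kappa),\qquad c=\mathcal O\big((\kappa\ell)^{1/2}T^{-\beta/2}\big),\\ P-P^\flat=\mathcal O\big(\kappa/\ell+\lambda T+\delta_*\kappa T^{1-2\nu}\big).\end{gathered} \tag{18}$$

## 7. Proof of Theorem 1

It remains to fill the vacuum with ballistic particles and return to Eulerian variables. Write $\tilde t=t-t_0(z)$.

### The vacuum

The Euclidean norm $\|b\|^2=b\cdot b+Bb\cdot Bb$ makes $B$ orthogonal and skew. Make the following choices.

- Choose $r_1$ with $\bar\Sigma\subset\{\|b\|<r_1\}$, and put $r_2=r_1+1$.
- In the definition of $V$, cut $w$ off smoothly, so that it is unchanged near $\bar\Sigma$ and supported in $\{\|b\|<r_1\}$.
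- Choose a smooth nondecreasing function $\vartheta$ on $[0,r_2)$ that vanishes on $[0,r_1]$ and equals $(r_2-r)^{-2}$ near $r_2$.

These choices do not depend on $s_0$ or $\varepsilon$. Extend $Q$ and $c$ by zero for $b\notin\Sigma$. For $\|b\|<r_2$, define
$$X(t,b,z)=ze_d+\big(\delta(z)+\vartheta(\|b\|)\big)(Bb,0)+\tilde t\,V(b)+\delta Q .$$

### Regularity across the front

Fix a strip. Constants in estimates on the strip may depend on it and on all the parameters. Since $t_0(z)\to\infty$ as $|z|\to\infty$, on the strip we have
$$1\lesssim\delta T=\delta+|\tilde t|\lesssim1+|z|. \tag{19}$$
In the variables $(\tau,b,z)$, the $t$-derivative and the $z$-derivative at fixed $t$ are
$$\frac1{\delta T}D\qquad\text{and}\qquad\partial_z-\Big(\frac s{\delta T}+\frac{\delta'}\delta\,\frac\tau T\Big)D .$$
By (19), their coefficients are bounded on the strip together with all their $D$- and $\partial_z$-derivatives. Also, since $s'$ and $\delta$ decay exponentially, (19) gives $\lambda T+\delta\kappa T^{1-2\nu}\lesssim\kappa$.

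Apply Cauchy's estimates to (18). For any derivative $\partial^j$ of order $j\ge0$ in $(t,b,z)$ and any $b\in\Sigma$,
$$\begin{aligned}|\partial^j(\delta Q)|&\lesssim(1+|z|)\,\kappa\ell^{-j},&\qquad|\partial^jQ_\tau|&\lesssim\kappa\ell^{-j},\\ |\partial^j(P-P^\flat)|&\lesssim\kappa\ell^{-1-j},&\qquad|\partial^jc|&\lesssim\delta^{\beta/2}(\kappa\ell)^{1/2}\ell^{-j}.\end{aligned} \tag{20}$$
By (6), the extensions of $X$, $X_t$ and $c$ are $C^m$. The same argument applies to $\rho$, which is a constant multiple of $h^{1/\mu}$. Indeed, every positive power of $\varphi$ is flat in Case I, and $1/\mu\ge2$ in Case II.

### The map X(t,·) is a diffeomorphism onto ℝᵈ

The Jacobian is positive for $b\in\Sigma$, by Section 6. For $b\notin\Sigma$ with $\|b\|\le r_1$, we have $P=P^\flat$, and $\det P^\flat=1+O(s_0+\varepsilon)\ge1/2$ for small $s_0,\varepsilon$.

For $r=\|b\|\ge r_1$, we have $X=(\Psi,z)$, where
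$$\Psi=(\tilde t+\Theta B)b+\tilde te,\qquad\Theta=\delta+\vartheta(r)>0 .$$
On the plane with orthonormal basis $b/r,\ Bb/r$, the differential $\partial_b\Psi$ has matrix
$$\begin{pmatrix}\tilde t&-\Theta\\ \Theta+r\vartheta'&\tilde t\end{pmatrix}. \tag{21}$$
On the orthogonal complement it equals $\tilde t+\Theta B$. So the Jacobian is positive here too.

For small $s_0$ and fixed $t$, we have $|X_d-z|\le C_t+|z|/2$. For bounded $z$, we have $\|\Psi\|\to\infty$ as $r\to r_2$. Thus $X(t,\cdot)$ is a proper local diffeomorphism from a connected domain to $\mathbb R^d$. It is therefore a covering map, and hence a diffeomorphism.

Define $u$ by $u(t,X)=X_t$, and regard $c$ as a function of $(t,x)$. Both are $C^m$, and both are bounded by (18). System (1) holds in the gas by (8) and (9). It holds for $b\notin\bar\Sigma$ because $c=0$ and $X_{tt}=0$ there. By continuity it holds everywhere. Moreover, $c>0$ for $b\in\Sigma$.

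### Eulerian bounds on a strip

For $\|b\|\le r_1$, the Eulerian derivatives are given in the variables $(t,b,z)$ by
$$\nabla_x=P^{-\top}\big((\tilde t+\delta B)^{-\top}\nabla_b,\ \partial_z\big),\qquad\partial_t|_x=\partial_t-u\cdot\nabla_x .$$
By (6), (19), (20) and the lower bound on $\det P$, the coefficients have bounded derivatives up to order $m-1$. Hence the Eulerian derivatives of $u$ up to order $m$ are bounded, and those of $c$ are $O(\delta(z)^{\beta/2})$. In the gas $|x|\lesssim1+|z|$, and $\delta(z)\lesssim\exp(-2|z|/\nu)$. This proves the exponential decay.

For $\|b\|\ge r_1$, we have $c=0$ and $u=(b+e,0)$. Here $b(t,x)$ solves $\Psi=(x_1,\dots,x_{d-1})$ with $z=x_d$. Put $\zeta=r_2-\|b\|\in(0,1]$.

By (21), the inverse of $\partial_b\Psi$ is $O(1/\Theta)$. Away from $r=r_2$ it is bounded on the strip, by (19). It is therefore $O(\zeta^2)$ throughout. Also $\partial_b^j\Psi=O(\zeta^{-2-j})$ for $j\ge2$, and every derivative of $\Psi$ involving $t$ or $z$ is bounded.

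Differentiate the equation for $b$ repeatedly. By induction, every $(t,x)$-derivative of $b$ of positive order is $O(\zeta^2)$, because $\zeta^{-2-j}\zeta^{2j}\le1$ for $j\ge2$. So all derivatives of $u$ are bounded in this region as well.

This proves assertions 1 and 2. Boundedness of $u$ and exponential decay of $\rho$ make the mass and energy finite, and they justify integrating the local conservation laws. ∎
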